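# Nash Equilibria for Stochastic Games with Hidden Actions: The Complexity of Finite Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-horizon stochastic games are considered in which two controllers receive the same observation of a hidden state. The sets of states, actions and observations have bounded size, and only the horizon $T$ grows. The complexity of the game is shown to be determined by the number of controllers whose actions are hidden. With none, approximate equilibria can be found in polynomial time. With one, they can be found in polynomial space, and the zero-sum problem is PSPACE-complete. With two, the zero-sum problem is EXP-complete, so no polynomial-time backward induction exists, and finding a Nash equilibrium is complete for the exponential analogue of PPAD. This also settles the complexity of Nash equilibrium in general finite-horizon partially observable stochastic games. Given the recently announced PCP theorem for PPAD, completeness persists when an error of $T^{1-\eta}$ is allowed. The corresponding team problem can be approximated in polynomial time.

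## I. Introduction

In a stochastic game with asymmetric information, several controllers steer one system while each sees a different part of its history. A strategy is a table of size exponential in the horizon, so a search over strategies takes doubly exponential time. Nayyar, Gupta, Langbort and Başar [1] replaced this search by backward induction for games whose common information based beliefs are strategy independent. They explained why their argument fails without that assumption. They also pointed out that games remain difficult even when all controllers receive the same noisy observation.

Several later methods address this difficulty. The decompositions in [2], [3] allow signaling, but the equilibria they describe need not exist [4]. The quasi-polynomial algorithms in [5] keep strategy independence as a hypothesis. Dynamic programming over strategy trees [6] applies to all games and is doubly exponential in the worst case.

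For related problems the complexity is known. Optimal control under partial observation is PSPACE-complete with one controller [7] and NEXP-complete for a team [8], and competing teams are harder still [9]. These results concern optimal costs, and their state sets grow with the input. With a perfectly observed state, finding a stationary equilibrium is PPAD-complete [10]. We know of no such classification for the search for a Nash equilibrium under partial observation.

Is the failure of backward induction a defect of known methods, or a property of the games? We show that it is a property of the games, and that hiding the actions is enough to cause it. For sets of bounded size and a common observation, we obtain the following.

| Controllers with hidden actions | Team | Zero-sum value | Nash equilibrium |
|---|---|---|---|
| none | polynomial time | polynomial time | polynomial time |
| one | polynomial time | PSPACE-complete | polynomial space |
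| two | polynomial time | EXP-complete | ExpPPAD-complete |

All entries concern additive approximation, and the last row is the main result. The class ExpPPAD is to PPAD what NEXP is to NP, and it contains the equilibrium problem of every finite-horizon game with perfect recall. Hardness for ExpPPAD is proved outright when the error is written in binary. For large errors we use the PCP theorem for PPAD, conjectured in [11] and announced in the preprint [12]. Nothing else in the paper depends on [12].

The main obstacle is that a state with a bounded number of values remembers almost nothing. We therefore store information with the controllers. Each one secretly checks that the other repeats its earlier actions when asked. The checker could frame its opponent by comparing the wrong two stages. The system prevents this by storing the first stage as the *probability* of one hidden bit. A second construction then lifts reductions between PPAD problems to exponential scale, without requiring that they be locally computable.

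The closest earlier work is that of Feige and Kilian [13]. They characterized EXP by zero-sum games with private channels and a polynomial-time referee, and we use their theorem. The use of provers as memory for a small verifier goes back to Feige and Shamir [14], and fingerprinting is standard in that setting [15]. We also borrow quadratic scoring rules as used in [16], imitation games [17], and the encoding of circuit nodes as types [18].

### A. Notation

Subscripts index time, and $X_{1:t}=(X_1,\dots,X_t)$. The indices $i,j$ denote the two different controllers. We write $\mathbb 1\{\cdot\}$ for an indicator, $\oplus$ for addition modulo two, and $a^+=\max(a,0)$. Exponential time means time $2^{\mathrm{poly}}$ in the input length.

### B. Organization

Section II presents the model. Section III treats games in which at most one controller has hidden actions. The main results are proved in Section IV and discussed in Section V. Section VI concludes. The longer proofs are in the appendices.

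## II. The Basic Game G1

### A. The Dynamic System

The state $X_t$ lies in a finite set $\mathcal X$ and starts from a known value. At each time $t\le T$, controller $i$ chooses $U^i_t$ from a finite set $\mathcal U^i$. The next state is drawn from a rational kernel $p_t(\cdot\mid X_t,U^1_t,U^2_t)$. Both controllers observe $Y_t=h(X_t)\in\mathcal Y$, with any observation noise included in the state. Controller $i$ minimizes

$$J^i(g^1,g^2)=\mathbb E\sum_{t=1}^T c^i(X_t,U^1_t,U^2_t),\qquad |c^i|\le 1 .$$

The game is given by its cost tables and the list of its kernels. It has *size at most $K$* if each of the four sets has at most $K$ elements.

### B. The Data Available to Controllers

At time $t$, each controller knows $Y_{1:t}$ and its own past actions. We consider three patterns.

- **P0:** Each controller also knows the other's past actions.
- **P1:** Controller 1 knows the past actions of controller 2, but its own actions are hidden.
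- **P2:** The actions of both controllers are hidden.

Strategies $g^i$ are behavioral. By Kuhn's theorem, we may describe a strategy using private randomization that is remembered over time. A profile is an *$\varepsilon$-equilibrium* if no controller can lower its cost by more than $\varepsilon$ through a unilateral deviation. The game is *zero-sum* if $c^2=-c^1$, and its value is then $\min_{g^1}\max_{g^2}J^1$.

### C. The Computational Problems

The problem VALUE asks whether the value of a zero-sum game is at least $\theta+\varepsilon$ or at most $\theta-\varepsilon$, given that one of these holds. The problem NASH asks for an $\varepsilon$-equilibrium.

Recall that PPAD consists of the search problems that reduce in polynomial time to End-of-Line. In End-of-Line, circuits describe a directed graph of paths and cycles with a known source, and another endpoint is sought.

**Definition 1.** A search problem belongs to *ExpPPAD* if each input $w$ can be mapped in exponential time to an End-of-Line instance, any solution of which gives a solution for $w$ in exponential time. A problem is *ExpPPAD-hard* if every problem in ExpPPAD reduces to it as follows. The instance $w$ is mapped in **polynomial** time. A solution of the new instance is mapped back in time exponential in $|w|$ and polynomial in the length of that solution.

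Unfolding a game produces an extensive form of exponential size with perfect recall. For such extensive forms, the zero-sum value is computable in polynomial time [19], and finding an $\varepsilon$-equilibrium is in PPAD, with $\varepsilon$ in binary [20, Theorem 19]. Hence VALUE is in EXP and NASH is in ExpPPAD. The latter holds for any number of controllers and any finite private observations.

Our constructions use large, time-dependent costs. The following lemma removes them.

**Lemma 1.** *Take a game with horizon $n$ whose time-dependent stage costs are bounded by $B$. For every $M$, there is a game G1 with horizon $n+M$, the same pattern, the same actions and observations, and eight times as many states, in which every expected cost is multiplied by $M/(Bn)$. The zero-sum property is preserved. If all costs are incurred at stage $n$, the factor can be taken to be $M/B$.*

*Proof.* Add hidden signs $r^1,r^2\in\{-1,1\}$ and a flag indicating that stage $n$ has passed. At stage $t\le n$, with probability $1/t$, redraw each $r^i$ with mean equal to the stage cost of $i$ divided by $B$. In a zero-sum game, take $r^2=-r^1$. After stage $n$ we have $\mathbb E r^i=J^i/(Bn)$. Freeze the state and charge $r^i$ in each of the remaining $M$ stages. For the last claim, draw the signs only at stage $n$. ∎

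Fix a rational $\eta\in(0,1)$. If $M\ge n$ and $M^\eta\ge 2Bn/\varepsilon$, then

$$M\varepsilon/(Bn)\ge (n+M)^{1-\eta}. \tag{1}$$

So when $B$ and $1/\varepsilon$ are polynomially bounded, hardness for error $\varepsilon$ becomes hardness for error $\varepsilon_T:=\lfloor T^{1-\eta}\rfloor$.

## III. Games with at Most One Hidden Action Process

The belief on the state given all observations and all actions is strategy independent. We round it to a grid, as is customary for one controller [21].

**Lemma 2.** *Fix the size of G1 and let $\zeta>0$. In time polynomial in the input length and $1/\zeta$, one can construct a game $\hat G$ with the same actions and observations, whose state is a function of the past actions and observations, such that $|J^i-\hat J^i|\le \zeta T^2$ for every profile under every pattern.*

*Proof.* See Appendix A. ∎

**Theorem 1.** *Fix the size of G1, and let $1/\varepsilon$ be polynomially bounded.*

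1. *Under P0, an $\varepsilon$-equilibrium and its costs can be computed in polynomial time.*
2. *Under P1, there is an $\varepsilon$-equilibrium whose action probabilities at any given history, and whose costs to within $\varepsilon$, can be computed in polynomial space.*
3. *There is an absolute constant $K$ such that, under P1, VALUE is PSPACE-complete for games of size at most $K$ and error $\varepsilon_T$.*

*Proof.* See Appendix B. ∎

The first part is a discretization of the backward induction in [1]. The second uses promised continuation costs, as in [22]. The third adapts the reduction in [7] by means of the hidden bit introduced below.

## IV. Main Results

Throughout this section the pattern is P2.

**Theorem 2.** *There is an absolute constant $K$ such that VALUE is EXP-complete for games of size at most $K$ and error $\varepsilon_T$.*

**Theorem 3.** *There are absolute constants $K$ and $\varepsilon_0>0$ with the following properties.*

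1. *NASH is ExpPPAD-complete for games of size at most $K$, when $\varepsilon$ is written in binary.*
2. *Given the PCP theorem for PPAD (Fact 2(b) below), this remains true for $\varepsilon=\varepsilon_T$.*
3. *Given the same theorem, if the state set may grow with the input, NASH is ExpPPAD-complete for $\varepsilon=\varepsilon_0T$, with binary actions and observations.*

### A. Programs and Audits

A *program* of length $n$ is a game with horizon $n$, binary actions $d^i_t$, binary observations, and costs only at the last stage. Its state, called the *register*, has a bounded number of values. To *announce* a bit means to make it the next observation. When nothing is announced, the observation is zero.

Each pair $(i,t)$ is labelled in advance with the name of a variable, and we say that controller $i$ *enters* that variable at stage $t$. Let $\mathrm{prev}^i(t)$ be the latest earlier stage at which $i$ entered the same variable. If there is none, set $\mathrm{prev}^i(t)=0$ and call the variable *fresh*. An idle controller enters a fresh variable, which is ignored.

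Controller $i$ commits a *violation* at $t$ if $\mathrm{prev}^i(t)>0$ and $d^i_t\ne d^i_{\mathrm{prev}^i(t)}$. Let $\mathcal V^i$ be the event that it commits at least one. A strategy is *consistent* if it never commits a violation.

Every strategy has a consistent *repair*. The repair follows the strategy until it is about to commit a violation. From then on it enters zero for fresh variables and the previous value for all others. The two resulting plays can be coupled so that they agree outside $\mathcal V^i$.

**Lemma 3.** *Every program can be extended by giving each action a second bit, called a mark, and multiplying the number of states by 36. The marks and the added states affect neither the register nor the observations. In the extended game there are a sum $Z$ of stage costs, each bounded by $8n^3$, and a marking rule for each controller, called its standard audit, such that:*

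- *if controller 1 is consistent and uses its standard audit, then $\mathbb EZ\le-\mathbb P(\mathcal V^2)$ against every strategy of controller 2;*
- *if controller 2 is consistent and uses its standard audit, then $\mathbb EZ\ge\mathbb P(\mathcal V^1)$ against every strategy of controller 1.*

*If the number of states may instead be multiplied by $O(n^3)$, the same inequalities hold without marks, for a terminal cost $Z$ with $|Z|\le2$.*

*Proof.* We describe how $i$ audits $j$. The two audits run side by side. Only the first two marks of $i$ count.

Suppose that the first mark is at stage $s$. The state stores $d^j_s$ and a hidden bit $\vartheta$ with $\mathbb P(\vartheta=1)=s/n$, and $i$ receives $-s^2$. Suppose that the second mark is at stage $t$, and put $p=\mathrm{prev}^j(t)$. Then $i$ receives

$$\mathbb 1\{d^j_t\ne d^j_s\}+2n\vartheta p-p^2 .$$

This needs six states: waiting, finished, and four stored pairs.

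Let $\rho^i$ be the total received. The bit $\vartheta$ affects no observation, so its conditional mean given all actions and observations is $s/n$. The conditional mean of $\rho^i$ is therefore $0$ with no mark, $-s^2$ with one mark, and

$$\mathbb 1\{d^j_t\ne d^j_s\}-(s-p)^2 \tag{2}$$

with two marks. If $j$ is consistent, (2) is never positive: either $s=p$ and the indicator vanishes, or $(s-p)^2\ge1$. Hence $\mathbb E\rho^i\le0$.

In its standard audit, $i$ privately draws $t$ uniformly from $\{1,\dots,n\}$. If $\mathrm{prev}^j(t)>0$, it marks the stages $\mathrm{prev}^j(t)$ and $t$. Its own entries do not use this draw, so the draw is independent of all entries and observations. By (2), $\mathbb E\rho^i\ge\mathbb P(\mathcal V^j)/n$. Thus $Z=n(\rho^2-\rho^1)$ has the stated properties.

For the last claim, take a prime $q\in[2n,4n]$ and a hidden uniform element $\xi\in\mathbb F_q$. The state accumulates

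$$H^j=\sum_{t:\ \mathrm{prev}^j(t)>0}\big(d^j_t-d^j_{\mathrm{prev}^j(t)}\big)\xi^t,\qquad j=1,2.$$

This is possible because the coefficient of each entry depends only on its stage and on $\xi$. The play is independent of $\xi$. Outside $\mathcal V^j$ we have $H^j=0$. On $\mathcal V^j$, the sum is a nonzero polynomial in $\xi$ of degree at most $n$, so it is nonzero with probability at least $1/2$. Take $Z=2(\mathbb 1\{H^1\ne0\}-\mathbb 1\{H^2\ne0\})$. ∎

### B. Refereed Games and the Proof of Theorem 2

**Fact 1** (Feige and Kilian [13]). *For every language $\Lambda\in$ EXP, there is a probabilistic polynomial-time referee that exchanges private messages with two players who know its input. If the input is in $\Lambda$, player 1 has a strategy that makes the referee accept with probability at least $2/3$ against every opponent. Otherwise, player 2 has a strategy that makes it reject with probability at least $2/3$ against every opponent.*

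The next lemma simulates such a referee with a bounded register and no private channels.

**Lemma 4.** *Let $\Lambda\in$ EXP. Let $z$ consist of a fixed string and of variables already entered by controller 1. In time polynomial in $|z|$ and $\log(1/\kappa)$, one can construct a program segment that ends with a bit $L$ in the register. It has the following properties, conditional on any earlier history without violations.*

- *Controller 1 has a consistent strategy such that $\mathbb P(L=1)\le\kappa$ whenever $z\in\Lambda$ and controller 2 is consistent.*
- *Controller 2 has a consistent strategy such that $\mathbb P(L=1)\ge1-\kappa$ whenever $z\notin\Lambda$ and controller 1 is consistent.*

*The size of the register is an absolute constant.*

*Proof.* See Appendix C. ∎

We call these strategies the *verification strategies*.

*Proof of Theorem 2.* Let $\Lambda\in$ EXP and let $w$ be an input. Apply Lemma 4 with $z=w$ and $\kappa=1/4$, and then apply Lemma 3. Controller 1 pays $L+Z$ to controller 2.

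Suppose that $w\in\Lambda$, and let controller 1 use its verification strategy and standard audit. Comparing the opponent's strategy with its repair gives $\mathbb EL\le 1/4+\mathbb P(\mathcal V^2)$. Since $\mathbb EZ\le-\mathbb P(\mathcal V^2)$, the value is at most $1/4$. If $w\notin\Lambda$, the same argument for controller 2 shows that the value is at least $3/4$. Lemma 1 and (1) complete the reduction. ∎

The lower bound is not caused by the length of the output.

**Corollary 1.** *For a suitable absolute $K$, no polynomial-time algorithm takes a zero-sum game of size at most $K$ and returns the first-stage action distribution of controller 1 in some $\varepsilon_T$-equilibrium.*

*Proof.* Before applying Lemma 1, add a first stage at which controller 1 may end the game at cost $1/2$. In a $(1/24)$-equilibrium, its strategy is $(1/12)$-optimal. The values of its two options differ by at least $1/4$, so it takes the worse one with probability at most $1/3$. The algorithm would therefore decide $\Lambda$. But P $\ne$ EXP by the time hierarchy theorem. ∎

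### C. Threshold Systems

We start from generalized circuits, whose gates are defined in Appendix D.

**Fact 2.**

(a) [23] *For some $\tau\in(0,1/10)$, End-of-Line reduces in polynomial time to finding an assignment that $\tau$-satisfies all gates of a generalized circuit.*

(b) [12] (PCP theorem for PPAD) *For some $\tau\in(0,1/10)$ and $\delta>0$, the same holds when a fraction $\delta$ of the gates may fail.*

*In both cases assignments are rational and of polynomial length.*

A *threshold system* assigns to each node $v\in\{0,1\}^k$ a description

$$D(v)=(v_1,v_2,v_3,\alpha_0,\alpha_1,\alpha_2,\alpha_3).$$

Here the $v_l$ are nodes, and the $\alpha_l$ lie in a fixed dyadic grid in $[-2,2)$. For $\gamma:\{0,1\}^k\to[0,1]$, put

$$s_v(\gamma)=\alpha_0+\sum_{l=1}^3\alpha_l\gamma(v_l).$$

The node $v$ is *$\lambda$-good* for $\gamma$ if $s_v(\gamma)>\lambda$ implies $\gamma(v)\ge1-\lambda$, and $s_v(\gamma)<-\lambda$ implies $\gamma(v)\le\lambda$.

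**Lemma 5.** *There is an absolute constant $\lambda>0$ with the following property. For every problem in ExpPPAD, each input $w$ has a threshold system $D_w$, computable in exponential time, with $k$ a polynomial in $|w|$. A solution for $w$ can be computed, within the time allowed by Definition 1, from any rational $\gamma$ for which all nodes are $\lambda$-good. Given Fact 2(b), the system can be chosen so that a fraction $\delta/2$ of the nodes may fail to be $\lambda$-good.*

*Proof.* See Appendix D. ∎

### D. The Game G2 and the Proof of Theorem 3

A polynomial-time reduction cannot compute $D_w$. We let controller 1 supply it and let controller 2 dispute it. Fix $\varepsilon\in(0,1)$ and put $\kappa=\varepsilon/84$. The program has five phases.

1. Controller 1 enters a node $v_0$, a claimed description $D=(v_1,v_2,v_3,\alpha_0,\dots,\alpha_3)$, and a bit $a$. The register keeps $a$ and the coefficients.
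2. A hidden mode $\omega$ is drawn uniformly from $\{0,\dots,5\}$. The flag $\mathbb 1\{\omega\ge4\}$ is announced.
3. For $m=1,\dots,k$, controller 1 enters again the $m$th bits of $v_0,\dots,v_3$, and one bit is then announced. It is the bit just entered for $v_\omega$ if $\omega\le3$, the bit just entered for $v_0$ if $\omega=4$, and a fair coin if $\omega=5$. Let $R\in\{0,1\}^k$ be the announced string.
4. Controller 2 enters a bit $b$.
5. The segment of Lemma 4 is run for the language $\{(w,v_0,D):D=D_w(v_0)\}$, which is in EXP. It produces $L$.

Add the audits of Lemma 3, and define

$$
\begin{aligned}
C^1&=-a\Big(\alpha_0+6b\sum_{l=1}^3\mathbb 1\{\omega=l\}\,\alpha_l\Big),\\
C^2&=-6b\,\mathbb 1\{\omega=0\}\,(a-\tfrac12),\\
S&=6b\,\big(\mathbb 1\{\omega=4\}-\mathbb 1\{\omega=5\}\big),\\
W&=84\,(S+L+8Z).
\end{aligned}
$$

Controller 1 has total cost $C^1+W$, and controller 2 has total cost $C^2-W$. We call this game **G2**.

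The term $C^1$ makes controller 1 evaluate the threshold at its node, and $C^2$ makes controller 2 imitate it. The transfer $W$ penalizes a nonuniform choice of $v_0$, a false description, and a violation.

Given a strategy of controller 2, let $\gamma(v)$ be the probability that it enters $b=1$ when the flag is zero and $R=v$. This is well defined for every $v$, because the actions of controller 2 affect no observation before Phase 5. We call $\gamma$ its *answer rule*.

**Lemma 6.** *In every $\varepsilon$-equilibrium of G2, all but a fraction $16\varepsilon/\lambda$ of the nodes are $\lambda$-good for the answer rule of controller 2.*

*Proof.* See Appendix E. ∎

*Proof of Theorem 3.* Membership was shown in Section II-C. The game G2 has a bounded number of states and can be constructed in time polynomial in $|w|$ and $\log(1/\varepsilon)$. Its stage costs are polynomially bounded. The answer rule is computed from a strategy table by summing over the earlier actions of controller 2.

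For part 1, take $\varepsilon=\lambda2^{-k}/32$. By Lemma 6 every node is $\lambda$-good, and Lemma 5 solves the instance $w$. Lemma 1 puts G2 in the form G1.

For part 2, take the constant $\varepsilon=\lambda\delta/32$, and apply Lemmas 6, 5 and 1 together with (1).

For part 3, use the same $\varepsilon$ and the second audit of Lemma 3. All costs are then terminal and bounded by a constant $B$. Lemma 1 with $M=n$ gives $T=2n$ and error $\varepsilon T/(2B)$. ∎

## V. Discussion

### A. Importance of Hidden Actions

Under P0, the strategy independence assumption of [1] holds. Under P1 and P2 it fails in general, but the consequences differ. Under P1, the informed controller can summarize its private past by a belief of fixed dimension, and this is why polynomial space suffices. Under P2, no summary can give a polynomial-space algorithm unless PSPACE = EXP. By Corollary 1, no summary can give a polynomial-time algorithm at all. This conclusion does not depend on the information state used or on the equilibrium selected.

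For general-sum games, Theorem 3 shows that a singly exponential algorithm exists if and only if every problem in ExpPPAD has one. We do not prove that this is impossible; by padding, such a proof would give P $\ne$ NP. The situation parallels the NEXP-completeness of teams [8]. Adding a clock to the state gives the same completeness for time-invariant games with a growing state set.

### B. The Case of Team Problems

Suppose that $c^1=c^2$. Regard $\hat G$ of Lemma 2 as a Markov decision problem whose action is the pair $(U^1_t,U^2_t)$, and compute a deterministic optimal policy. Each controller can follow it under any of the three patterns, because it can reconstruct the other's actions from the observations. For fixed size, this gives an $\varepsilon$-optimal profile in polynomial time.

Thus, under P2, the team problem is tractable and the zero-sum problem is provably not. The method for teams was observed in [1, Section VI-B] not to extend to games. Theorem 2 shows that no polynomial-time method can replace it.

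## VI. Concluding Remarks

We classified stochastic games with a common observation according to which actions are hidden. When the actions of both controllers are hidden, games of bounded size are as hard as arbitrary finite-horizon games with asymmetric information.

Two questions remain open. The constant $K$ produced by our constructions is large, and we do not know the smallest hidden state set that causes hardness. Also, for bounded size we prove hardness for every error $T^{1-\eta}$, but not for an error proportional to $T$. That would require an audit with both bounded memory and bounded costs, or a different approach.

## Appendix A: Proof of Lemma 2

Let $\mathcal S$ be the set of distributions on $\mathcal X$ whose entries are multiples of $1/N$, where $N=\lceil|\mathcal X|/\zeta\rceil$. Its size is polynomial in $1/\zeta$. Every distribution can be rounded to $\mathcal S$ with $\ell_1$ error at most $\zeta$.

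The state set of $\hat G$ is $\mathcal S$, and its initial state is the unit mass at $X_1$. Given a state $s$ and an action pair $u$, put $q=\sum_xs(x)p_t(\cdot\mid x,u)$. The next observation is $y$ with probability $q(h^{-1}(y))$. The next state is the rounding of $q$ conditioned on $y$, or a fixed element of $\mathcal S$ if $y$ has probability zero. The costs are $\hat c^i(s,u)=\sum_xs(x)c^i(x,u)$.

Fix a profile. Let $P_t$ be the joint law in G1 of $X_t$ and the history of all actions and observations. Let $\hat P_t$ be the law of the history in $\hat G$, together with a point drawn from the current state. One stage applies the same Markov kernel to $P_t$ and $\hat P_t$. Rounding then changes the second law by at most $\zeta$. Hence $\|P_t-\hat P_t\|_1\le t\zeta$, and summing over $t$ proves the lemma. ∎

## Appendix B: Proof of Theorem 1

Take $\zeta=\varepsilon/(8T^2)$. By Lemma 2, it suffices to find an $(\varepsilon/2)$-equilibrium of $\hat G$.

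*Part 1.* Both controllers know the state of $\hat G$. Proceed backward, solving one bimatrix game of fixed size for each time and state. Round the resulting costs to multiples of $\zeta$. By induction, the stored costs are within $T\zeta$ of both the actual costs and the best-response costs. The profile is therefore a $2T\zeta$-equilibrium of $\hat G$. Its costs can be evaluated by the same recursion.

*Part 2.* Controller 1 knows the state $s$ of $\hat G$. Let $e=(y_{1:t},u^2_{1:t-1})$ denote a common history, with children $(e,u^2,y)$. Write $\hat p_t(s',y\mid s,u)$ for the kernel of $\hat G$. Given mixed actions $\sigma_e(u^1\mid s)$ and $\pi_e(u^2)$, define

$$
\begin{aligned}
\mu_{(e,u^2,y)}(s')&=\sum_{s,u^1}\mu_e(s)\sigma_e(u^1|s)\,\hat p_t(s',y|s,u),\\
Q^1_e(s,u^1)&=\sum_{u^2}\pi_e(u^2)\Big[\hat c^1(s,u)+\sum_{s',y}\hat p_t(s',y|s,u)V^1_{(e,u^2,y)}(s')\Big],\\
Q^2_e(u^2)&=\sum_{s,u^1}\mu_e(s)\sigma_e(u^1|s)\,\hat c^2(s,u)+\sum_yV^2_{(e,u^2,y)},\\
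V^1_e(s)&=\sum_{u^1}\sigma_e(u^1|s)Q^1_e(s,u^1),\qquad V^2_e=\sum_{u^2}\pi_e(u^2)Q^2_e(u^2).
\end{aligned}\tag{3}
$$

At the root, $\mu$ is the unit mass at the initial state. After time $T$, the $V^i$ are zero. The root values are the costs of $(\sigma,\pi)$. Replacing the last two averages by minima gives the best-response costs among all strategies. So the profile is an equilibrium if

$$V^1_e(s)=\min_{u^1}Q^1_e(s,u^1),\qquad V^2_e=\min_{u^2}Q^2_e(u^2)\quad\text{for all }e,s. \tag{4}$$

The $Q^i$ are continuous in $(\sigma,\pi)$, so Kakutani's theorem gives a solution of (3) and (4). It satisfies $0\le\mu\le1$ and $|V^i|\le T$.

Call $(\mu_e,V^1_e,V^2_e)$ the *label* of $e$. Suppose that labels within these bounds, together with mixed actions, satisfy (3) and (4) with error at most $\nu$ in each equation. Forward induction shows that each $\mu_e$ is within $T|\mathcal S|\nu$ of its true value in $\ell_1$. In backward induction, each stage multiplies the accumulated error by at most $|\mathcal Y|$ and adds $O(T|\mathcal S|\nu)$. The root values are therefore within $O(T^2|\mathcal S||\mathcal Y|^T\nu)$ of both the actual costs and the best-response costs. Thus some $\nu=2^{-\mathrm{poly}}$ guarantees an $(\varepsilon/2)$-equilibrium. Rounding the exact solution shows that such labels and mixed actions exist with polynomially many bits at each history.

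Whether a given label extends to its whole subtree can be decided recursively. Enumerate the mixed actions and the labels of the children, check the local equations, and recurse on each child. The recursion has depth $T$ and uses polynomial space. Choose the lexicographically first extendable root label, and the first successful choice at each later history. This defines one equilibrium, which can be evaluated along any history in polynomial space.

*Part 3.* Membership follows from part 2, since the cost of an approximate equilibrium approximates the value.

For hardness, take a quantified Boolean formula with $m$ clauses. There is one round for each variable, in the order of the quantifiers. In round $r$, the value of the variable is chosen by controller 2 if it is existential, and by controller 1 if it is universal. This value is announced. In the next $m$ stages, controller 1 secretly selects an index $j_r$, namely the first of these stages at which it plays 1, or $m$ if there is none. A hidden flag is set if the value of the variable satisfies clause $j_r$.

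Controller 1 pays the final flag plus a penalty of conditional mean $\sum_{r\ge2}(j_r-j_{r-1})^2$. As in Lemma 3, the squares are charged when the indices are selected. The cross term is charged as $-2m\vartheta j_r$, where $\vartheta$ is a hidden bit of mean $j_{r-1}/m$. The number of states is bounded.

If the formula is true, controller 2 uses its winning strategy. Either all indices agree and the flag is set, or the penalty has conditional mean at least one. The value is therefore at least one.

If the formula is false, controller 1 uses its winning strategy and selects one uniform index throughout. That index is independent of the final assignment, so the value is at most $1-1/m$. Now apply Lemma 1 and (1). ∎

## Appendix C: Proof of Lemma 4

Repeat the referee of Fact 1 sequentially $O(\log(1/\kappa))$ times and take the majority verdict. This lowers its error to $\kappa$. After padding the messages, its computation is a list of instructions that can be constructed in polynomial time. Instruction $m$ either shows an earlier bit to one player, or creates a bit $e_m$. A created bit is a constant, a bit of $z$, a fair coin, the NAND of two earlier bits, or a bit supplied by one player. The last bit created is the verdict.

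The segment begins with controller 1 entering again the variables in $z$, each of which is announced. Each created bit is then represented by variables $p_m,r_m$ of controller 1 and $q_m$ of controller 2, so that

$$e_m=p_m\oplus q_m\oplus r_m. \tag{5}$$

*Creating a bit.* The register first obtains $e_m$. It uses a constant or a coin, or has the variables needed for the operands entered again, or has the supplying controller enter a fresh variable. Next the controllers enter fresh pads $p_m$ and $q_m$, and $o_m=e_m\oplus p_m\oplus q_m$ is announced. Finally controller 1 enters a fresh variable $r_m$. If $r_m\ne o_m$, a permanent forfeit flag is set.

*Showing a bit.* The register recovers the bit using (5). The recipient enters a fresh pad, and the sum of the bit and the pad is announced.

Each instruction uses a bounded number of stages and register bits. Set $L=1$ if the forfeit flag is set or the verdict is to reject.

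In its verification strategy, controller $i$ is consistent and chooses independent uniform pads. It decodes the bits shown to it and supplies the bits prescribed by its strategy in Fact 1. Controller 1 also enters $r_m=o_m$.

Fix a consistent opponent $j$. If $j=1$, we may assume that it always enters $r_m=o_m$, because avoiding the forfeit cannot increase $\mathbb P(L=1)$. Then (5) holds for every $m$, and the register carries out the referee's computation correctly.

Apart from $z$ and the bits shown to $j$, every announcement is masked by a fresh uniform pad of controller $i$. This pad has no further effect on the created bits or the announcements. Indeed, it cancels in (5) whenever it is entered again, and the bits supplied by $i$ depend only on the decoded messages and on separate randomization. So the joint law of the created bits, the announcements and the entries of $j$ is unchanged if these masked announcements are replaced by independent fair coins.

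After this replacement, $j$ is a player of the refereed game. It learns only the input and the bits shown to it, and it has some additional private randomness. The guarantee of Fact 1 therefore applies. ∎

## Appendix D: Proof of Lemma 5

A generalized circuit has nodes and gates, and cycles are allowed. Each gate has one output and at most two inputs, and each node is the output of at most one gate. Let $a,b\in[0,1]$ be the input values of a gate. The gate is *$\tau$-satisfied* under the following conditions.

- An arithmetic gate has an output within $\tau$ of the truncation to $[0,1]$ of a specified form $\ell\in\{\alpha,\ \alpha a,\ a,\ a+b,\ a-b\}$, where $\alpha\in[0,1]$ is rational.
- A comparison gate has an output of at least $1-\tau$ if $a<b-\tau$, and at most $\tau$ if $a>b+\tau$.
- For Or, And and Not gates, values of at least $1-\tau$ count as true and values of at most $\tau$ as false. The output must have the correct truth value whenever the inputs that have truth values determine it.

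Map $w$ to its End-of-Line instance and apply Fact 2. This takes exponential time. Fix at zero every node that is not an output, and identify each gate with its output node $v$.

For an arithmetic gate, round $\alpha$ to the coefficient grid, which we choose so that the error is at most $\tau/2$. Call the resulting form $\ell'$ and put $s_v=\ell'-\gamma(v)$. For comparison, Or, And and Not gates, let $s_v$ be, respectively,

$$b-a,\qquad a+b-\tfrac12,\qquad a+b-\tfrac32,\qquad \tfrac12-a.$$

If $v$ is $(\tau/2)$-good, its gate is $\tau$-satisfied. For the last four types this is immediate from $\tau<1/10$. For an arithmetic gate there are three cases.

- If $|s_v|\le\tau/2$, then $\gamma(v)$ is within $\tau/2$ of $\ell'$.
- If $s_v>\tau/2$, then $\gamma(v)\ge1-\tau/2$ and $\ell'>1$.
- If $s_v<-\tau/2$, then $\gamma(v)\le\tau/2$ and $\ell'<0$.

In each case $\gamma(v)$ is within $\tau/2$ of the truncation of $\ell'$, and hence within $\tau$ of the truncation of $\ell$.

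Let $N$ be the number of gates, and choose a polynomial $k$ with $2^k\ge N$. Place $\lfloor2^k/N\rfloor$ disjoint copies of the system in $\{0,1\}^k$. They cover at least half of the nodes. Give every remaining node the form $s_v=0$.

Let $\lambda=\tau/4$, using the smaller of the two constants $\tau$ in Fact 2 if both parts are invoked. Round $\gamma$ to a fixed grid with error at most $\lambda/6$. This changes each $s_v$ by at most $\lambda$, so $\lambda$-good nodes become $2\lambda$-good. If all nodes were $\lambda$-good, every copy now satisfies all gates. If at most a fraction $\delta/2$ were not, some copy fails at most $\delta N$ gates. We can find this copy by inspection. Fact 2 then solves the End-of-Line instance, and hence the instance $w$. ∎

## Appendix E: Proof of Lemma 6

Let $(g^1,g^2)$ be an $\varepsilon$-equilibrium, and let $\gamma$ be the answer rule of $g^2$. Let $\beta(v)$ be the probability under $g^1$ that $a=1$ given $v_0=v$, defined arbitrarily when $v$ has probability zero. Define three quantities:

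- $d$ is the total variation distance between the law of $v_0$ and the uniform law;
- $\varphi$ is the probability that $D\ne D_w(v_0)$;
- $\iota$ is the probability that controller 1 commits a violation in Phase 3.

They depend only on $g^1$, because controller 2 affects no observation before Phase 5. Put $\Delta=d+\varphi+\iota$, and let

$$\Phi^1(\beta,\gamma)=-2^{-k}\sum_v\beta(v)s_v(\gamma),\qquad
\Phi^2(\beta,\gamma)=-2^{-k}\sum_v\gamma(v)\big(\beta(v)-\tfrac12\big).$$

*Step 1: Comparison with ideal play.* Call controller 1 *ideal with rule $\beta$* if it draws $v_0$ uniformly, enters the true description, enters $a=1$ with probability $\beta(v_0)$, and is consistent. Against any answer rule $\tilde\gamma$, ideal play gives $\mathbb EC^i=\Phi^i(\beta,\tilde\gamma)$ for both $i$.

We can pass from $g^1$ to ideal play in three steps: repair the violations, correct the description, and make $v_0$ uniform. These steps change the joint law of $(\alpha_{0:3},a,\omega,R)$ by at most $\iota$, $\varphi$ and $d$ in total variation. Given the flag and $R$, the bit $b$ is independent of these variables. Since $|C^i|\le14$, it follows that under $g^1$ and any strategy with answer rule $\tilde\gamma$,

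$$|\mathbb EC^i-\Phi^i(\beta,\tilde\gamma)|\le28\Delta. \tag{6}$$

*Step 2: A deviation of controller 1.* Let $\beta'$ minimize $\Phi^1(\cdot,\gamma)$. Suppose that controller 1 is ideal with rule $\beta'$ and uses its verification strategy and standard audit.

The observations before Phase 4 then have the same law in modes 4 and 5, so $\mathbb ES=0$. Comparing $g^2$ with its repair gives $\mathbb EL\le\kappa+\mathbb P(\mathcal V^2)$. By Lemma 3, $\mathbb EZ\le-\mathbb P(\mathcal V^2)$. Hence $\mathbb EW\le84\kappa$. The equilibrium condition gives

$$J^1(g^1,g^2)\le\Phi^1(\beta',\gamma)+84\kappa+\varepsilon. \tag{7}$$

*Step 3: A deviation of controller 2.* Let $\gamma'$ minimize $\Phi^2(\beta,\cdot)$. Let $\mathcal A$ be the set of nodes whose probability under $g^1$ exceeds $2^{-k}$. Suppose that controller 2 uses the answer rule $\gamma'$ when the flag is zero, and enters $b=\mathbb 1\{R\in\mathcal A\}$ when the flag is one. Suppose also that it is consistent and uses its verification strategy and standard audit.

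Against the repair of $g^1$, we have $\mathbb ES=d$ and $\mathbb EL\ge(1-\kappa)\varphi$. Against $g^1$ itself, the coupling and Lemma 3 give

$$\mathbb ES\ge d-6\iota,\qquad \mathbb EL\ge\varphi-\kappa-\mathbb P(\mathcal V^1),\qquad \mathbb EZ\ge\mathbb P(\mathcal V^1)\ge\iota .$$

Thus $\mathbb EW\ge84(\Delta-\kappa)$. By (6) and the equilibrium condition,

$$J^2(g^1,g^2)\le\Phi^2(\beta,\gamma')+28\Delta-84(\Delta-\kappa)+\varepsilon. \tag{8}$$

*Step 4: Adding the inequalities.* The transfer $W$ cancels in $J^1+J^2$. So (6) gives

$$J^1(g^1,g^2)+J^2(g^1,g^2)\ge\Phi^1(\beta,\gamma)+\Phi^2(\beta,\gamma)-56\Delta .$$

Combine this with (7) and (8). The terms in $\Delta$ cancel, leaving

$$2^{-k}\sum_v\big(r^1_v+r^2_v\big)\le168\kappa+2\varepsilon=4\varepsilon, \tag{9}$$

where

$$r^1_v=s_v(\gamma)^+-\beta(v)s_v(\gamma)\ge0,\qquad r^2_v=\big(\beta(v)-\tfrac12\big)^+-\gamma(v)\big(\beta(v)-\tfrac12\big)\ge0.$$

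Suppose that $v$ is not $\lambda$-good. There are two cases.

- $s_v(\gamma)>\lambda$ and $\gamma(v)<1-\lambda$. If $\beta(v)\le3/4$, then $r^1_v\ge\lambda/4$. Otherwise $r^2_v\ge\lambda/4$.
- $s_v(\gamma)<-\lambda$ and $\gamma(v)>\lambda$. If $\beta(v)\ge1/4$, then $r^1_v\ge\lambda/4$. Otherwise $r^2_v\ge\lambda/4$.

By (9), the fraction of such nodes is at most $16\varepsilon/\lambda$. ∎
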